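\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\psihom}{\psi_{\rm hom}}
\newcommand{\Img}{{\rm Im}(\varphi)}

\title{A short proof of the homogenization theorem\\ for metrics in oscillating manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Dirichlet integral of curves lying on the graph of $\delta\,\varphi(x/\e)$, where $\varphi$ is periodic and $\e\ll\delta\ll1$. Braides, Cancedda and Chiad\`o Piat proved that its $\Gamma$-limit is the energy of a Finsler metric, obtained by homogenizing on each level set of $\varphi$ and then convexifying. We give a short, self-contained proof of their theorem. If the lower bound failed, then by restarting the curves at a suitable time we would find a half-infinite curve, contained in one level set, which beats the homogenized energy of that level set. This observation replaces the multi-scale decomposition of the original proof. It also shows that one of the three original hypotheses, the geometric-stability property, can be omitted.
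\end{abstract}

\section{Introduction}

This note concerns the asymptotic behaviour of curves constrained to the oscillating manifolds
\[
V_\e=\Bigl\{\Bigl(x,\delta\,\varphi\Bigl(\frac x\e\Bigr)\Bigr):x\in\R^m\Bigr\}\subset\R^{m+m'},
\]
where $\varphi$ is a periodic Lipschitz function and the period $\e$ and the amplitude $\delta$ both tend to $0$. Homogenization with a fixed target manifold is treated in \cite{BM}, high-contrast length functionals in \cite{SSZ}, and maps of two variables with values in a fine network in \cite{BKS}. For $\Gamma$-convergence we refer to \cite{GCB}.

In terms of its projection $u$ on $\R^m$, a curve in $V_\e$ has Dirichlet integral
\[
F_\e(u)=\int_0^1\Bigl(|u'|^2+\delta^2\Bigl|\frac d{dt}\varphi\Bigl(\frac u\e\Bigr)\Bigr|^2\Bigr)dt .
\]
When $\delta/\e$ stays bounded these energies are covered by the classical theory \cite[Chapter 15]{BDF}. When $\delta/\e\to+\infty$ the second term forces $u/\e$ to follow the level sets of $\varphi$ for long stretches. For this regime Braides, Cancedda and Chiad\`o Piat \cite{BCC} proved that
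\[
\Gamma\hbox{-}\lim_{\e\to0}F_\e(u)=\int_0^1\psihom(u')\,dt,\qquad
\psihom=\Bigl(\min_{z\in\Img}\psihom^z\Bigr)^{**},
\]
where $\psihom^z$ is the homogenized Dirichlet energy of curves in $\{\varphi=z\}$.

The proof in \cite{BCC} is the only one known to us. Its lower bound divides the range of $\varphi$ into small cubes, cuts the curves at the corresponding exit times, refines this partition and discards the short intervals. The remaining arcs are compared with arcs in exact level sets by means of an additional hypothesis, called geometric stability, and three auxiliary parameters are then sent to infinity.

We avoid this decomposition altogether. After scaling, a failure of the lower bound gives curves $v_n$, weights $\lambda_n\to+\infty$ and an affine function $p\cdot w-a$ lying strictly below $\psihom$ such that
\[
G_n(t)=\int_0^t\bigl(|v_n'|^2+\lambda_n|(\varphi\circ v_n)'|^2-p\cdot v_n'+a\bigr)ds
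\]
is very negative at the final time. We restart $v_n$ at a maximum point of $G_n$. The integral is then nonpositive on \emph{every} initial interval, and this property passes to locally uniform limits. The limit curve lies in a single level set, where the property contradicts the choice of $p$ and $a$. Since only one level set is involved, no estimate has to be uniform in $z$, and geometric stability is never needed. The same proposition also gives the lower bound in the formula for $\psihom^z$ and shows that the minimum over $z$ is attained.

The ingredients have well-known sources. Restarting at an extremum of a primitive is the device of F.~Riesz's rising sun lemma \cite{Riesz} and of Pliss's lemma \cite{Pliss}. Its combination with compactness is familiar in ergodic theory; compare Peres's lemma \cite{Peres} and the arguments of Ralston \cite{Ralston}. Subtracting a linear function from the Lagrangian is standard in Mather's theory \cite{Mather}, and Lemma \ref{norm} is the usual construction of the stable norm of a periodic metric \cite{Bu}. For the upper bound we keep the idea of \cite{BCC} of joining arcs of different level sets by slowly traversed segments. We use it only to connect two given points, and conclude by polygonal approximation, as is customary for length functionals \cite{BDPF,SSZ}. In this way no periodic patchwork has to be built. What we believe to be new is Proposition \ref{key} and the reduction of the theorem to it.

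Section \ref{statement} contains the statement, Section \ref{prelim} the stable norms and the main estimate, and Section \ref{sec:proof} the proof of the $\Gamma$-convergence. No result of \cite{BCC} is used. The example in Section \ref{sec:example}, which is not part of the proof, shows that our hypothesis is strictly weaker than those of \cite{BCC}.

\section{Statement of the homogenization result}\label{statement}

Let $\varphi:\R^m\to\R^{m'}$ be $\Z^m$-periodic and Lipschitz, with Lipschitz constant $\kappa$. Let $\delta=\delta_\e>0$ satisfy
\[
\delta\to0\quad\hbox{and}\quad\delta/\e\to+\infty\qquad\hbox{as }\e\to0 .
\]
For a compact interval $I$ and $u\in H^1(I;\R^m)$ we set
\[
F_\e(u;I)=\int_I\Bigl(|u'|^2+\delta^2\Bigl|\frac d{dt}\varphi\Bigl(\frac u\e\Bigr)\Bigr|^2\Bigr)dt .
\]
The second term is $(\delta/\e)^2|\nabla\varphi(u/\e)u'|^2$, written in a form that makes sense for every Lipschitz $\varphi$. We put $F_\e(u)=F_\e(u;[0,1])$, and $F_\e(u)=+\infty$ if $u\in L^2([0,1];\R^m)$ is not in $H^1$.

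For $z\in\Img$, $w\in\R^m$ and $T>0$ we define
\begin{equation}\label{cell}
\psi^z_T(w)=\frac1T\min\Bigl\{\int_0^T|v'|^2dt:\ \varphi(v)=z,\ |v(0)|\le\sqrt m,\ |v(T)-Tw|\le\sqrt m\Bigr\},
\end{equation}
with value $+\infty$ if no curve is admissible. Let $L^z=\{\varphi=z\}$, and let $\Lambda^z$ be the union of the unbounded connected components of $L^z$. Both sets are invariant under integer translations. In particular, if $\Lambda^z$ is not empty then it meets every closed ball of radius $\sqrt m$.

\begin{definition}\label{hyp}
We say that $\varphi$ has {\em uniformly connected levels} if $\Lambda^z\ne\emptyset$ for at least one $z$, and for each such $z$ there is a constant $C_z$ such that any two points $x,y\in\Lambda^z$ are joined in $\Lambda^z$ by a curve of length at most $C_z|x-y|$.
\end{definition}

For a function $g:\R^m\to[0,+\infty]$, not identically $+\infty$, we write $g^*(p)=\sup_w\,(p\cdot w-g(w))$. Recall that $g^{**}$ is the largest convex lower-semicontinuous function below $g$.

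\begin{thm}\label{main}
Let $\varphi$ have uniformly connected levels. Then the limit
\[
\psihom^z(w)=\lim_{T\to+\infty}\psi^z_T(w)\in[0,+\infty]
\]
exists for all $z\in\Img$ and $w\in\R^m$, and its minimum over $z$ is attained. Setting $\psihom=\bigl(\min_{z\in\Img}\psihom^z\bigr)^{**}$, the functionals $F_\e$ $\Gamma$-converge as $\e\to0$, in the strong topology of $L^2([0,1];\R^m)$, to
\[
F(u)=\begin{cases}\displaystyle\int_0^1\psihom(u')\,dt&\hbox{if }u\in H^1([0,1];\R^m),\\[2mm]
+\infty&\hbox{otherwise.}\end{cases}
\]
\end{thm}

\begin{rmk}\label{compare}\rm
The main theorem of \cite{BCC} (Theorem 2.6 in the arXiv version) obtains this $\Gamma$-limit under three hypotheses.
\begin{enumerate}
\item \emph{Non-degenerate levels}: each $L^z$ is either connected and unbounded or has no unbounded component, and the first case occurs for some $z$.
\item \emph{Controlled length}: if $L^z$ is connected, then there is $C$ such that any $x,y\in L^z$ are joined in $L^z$ by a curve of length at most $C|x-y|$.
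\item \emph{Geometric stability}: let $\psi_T^{z,c}$ be defined as in \eqref{cell} with the constraint $|\varphi(v)-z|\le c$. Whenever $\psi_T^{z,c}(w)$ is finite,
\begin{equation}\label{stab}
\psi^{z,c}_T(w)\ge(1-\omega(c))\,\psi_T^{z'}(w')-\frac{k(c)}T
\end{equation}
for some $z'\in\Img$ and $w'$ with $|z'-z|\le c$ and $|w'-w|\le\sqrt m/T$. Here $k(c)\in\R$, and $\omega(c)\to0$ as $c\to0$.
\end{enumerate}
By the first hypothesis $\Lambda^z$ is either $L^z$ or empty, so the first two together imply the condition in Definition \ref{hyp}. Hence Theorem \ref{main} contains the theorem of \cite{BCC}.
\end{rmk}

\section{Preliminary results}\label{prelim}

From now on $\varphi$ has uniformly connected levels, and $[x]\in\Z^m$ denotes the componentwise integer part of $x$. For $x,y\in\Lambda^z$ let $d_z(x,y)$ be the infimum of the lengths of the curves joining $x$ to $y$ in $\Lambda^z$. This distance is invariant under integer translations, and $|x-y|\le d_z(x,y)\le C_z|x-y|$.

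\begin{lemma}\label{norm}
If $\Lambda^z\ne\emptyset$, there is a norm $N_z$ on $\R^m$, with $|w|\le N_z(w)\le C_z|w|$, such that
\begin{equation}\label{stable}
\lim_{n\to\infty}\frac{d_z(x_n,y_n)}{T_n}=N_z(w)
\end{equation}
whenever $x_n,y_n\in\Lambda^z$, $T_n\to+\infty$ and $(y_n-x_n)/T_n\to w$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Lambda^z$ and set $f(\xi)=d_z(x_0,x_0+[\xi])$. Since $[\xi+\eta]-[\xi]-[\eta]\in\{0,1\}^m$, the triangle inequality gives
\begin{equation}\label{subadd}
f(\xi+\eta)\le f(\xi)+f(\eta)+C_z\sqrt m .
\end{equation}
Thus $h(t)=f(tw)+C_z\sqrt m$ is subadditive and locally bounded. From $h(S)\le[S/T]\,h(T)+\sup_{[0,T]}h$ we get $\limsup_{S\to\infty}h(S)/S\le h(T)/T$ for every $T>0$, so that $N_z(w)=\lim_{T\to\infty}f(Tw)/T$ exists. The function $N_z$ is positively homogeneous of degree one, is subadditive by \eqref{subadd}, and inherits the stated bounds from $d_z$.

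Given $x,y\in\Lambda^z$, translate both by an integer vector so that $|x-x_0|\le\sqrt m$. Then, for every $\xi$,
\[
|d_z(x,y)-f(\xi)|\le C_z|x-x_0|+C_z|y-x_0-[\xi]|\le C_z\bigl(|y-x-\xi|+3\sqrt m\bigr).
\]
Taking $\xi=T_nw$ we obtain \eqref{stable}, which also shows that $N_z$ is even.
\end{proof}

If $\Lambda^z=\emptyset$ we set $N_z(0)=0$ and $N_z(w)=+\infty$ for $w\ne0$. In all cases $N_z^2$ is convex and lower semicontinuous. The next estimate is the core of the proof.

\begin{prop}\label{key}
Let $Z\subset\Img$ be closed and not empty, and let $g=\inf_{z\in Z}N_z^2$. Let $T_n\to+\infty$, $\lambda_n\to+\infty$, and let $v_n\in H^1([0,T_n];\R^m)$ satisfy
\[
\frac{v_n(T_n)-v_n(0)}{T_n}\to w,\qquad\max_{0\le t\le T_n}{\rm dist}\bigl(\varphi(v_n(t)),Z\bigr)\to0 .
\]
Then
\begin{equation}\label{keyineq}
\liminf_{n\to\infty}\frac1{T_n}\int_0^{T_n}\bigl(|v_n'|^2+\lambda_n|(\varphi\circ v_n)'|^2\bigr)dt\ge g^{**}(w).
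\end{equation}
\end{prop}

\begin{proof}
Suppose that \eqref{keyineq} fails. Then there are $p\in\R^m$ and $a>g^*(p)$ such that its left-hand side is smaller than $p\cdot w-a$. Note that $a>0$, because $g(0)=0$. Along a subsequence, the functions
\[
G_n(t)=\int_0^t\bigl(|v_n'|^2+\lambda_n|(\varphi\circ v_n)'|^2-p\cdot v_n'+a\bigr)ds
\]
satisfy $G_n(T_n)\to-\infty$.

Let $s_n$ be a maximum point of $G_n$ in $[0,T_n]$. Since $G_n'\ge-|p|^2/4$ and $G_n(s_n)\ge G_n(0)=0$, we have
\[
\tfrac14|p|^2(T_n-s_n)\ge G_n(s_n)-G_n(T_n)\to+\infty ,
\]
and hence $T_n-s_n\to+\infty$. Set $\gamma_n(t)=v_n(s_n+t)-[v_n(s_n)]$. By the periodicity of $\varphi$, the inequality $G_n(s_n+t)\le G_n(s_n)$ reads
\begin{equation}\label{restart}
\int_0^t\bigl(|\gamma_n'|^2+\lambda_n|(\varphi\circ\gamma_n)'|^2\bigr)ds+at\le p\cdot(\gamma_n(t)-\gamma_n(0))
\end{equation}
for all $t\in[0,T_n-s_n]$. The right-hand side is at most $\frac12\int_0^t|\gamma_n'|^2ds+\frac12|p|^2t$, so that
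\begin{equation}\label{bound}
\int_0^t\bigl(|\gamma_n'|^2+2\lambda_n|(\varphi\circ\gamma_n)'|^2\bigr)ds\le|p|^2t .
\end{equation}
As $|\gamma_n(0)|\le\sqrt m$, a subsequence of $\gamma_n$ converges to a curve $\gamma:[0,+\infty)\to\R^m$, uniformly and weakly in $H^1$ on each bounded interval. By \eqref{bound}, $|\gamma(t)-\gamma(0)|\le|p|t$, and $\varphi\circ\gamma$ is equal to a constant $z$. This constant belongs to $Z$ since $Z$ is closed. By \eqref{restart} and lower semicontinuity,
\begin{equation}\label{ray}
\int_0^t|\gamma'|^2ds+at\le p\cdot(\gamma(t)-\gamma(0))\qquad\hbox{for all }t>0 .
\end{equation}

Since $a>0$, the curve $\gamma$ is unbounded, and therefore it lies in $\Lambda^z$. Choose $t_j\to+\infty$ such that $(\gamma(t_j)-\gamma(0))/t_j$ converges to some $\xi$. By Lemma \ref{norm}, the Cauchy--Schwarz inequality and \eqref{ray},
\[
g(\xi)\le N_z(\xi)^2=\lim_{j\to\infty}\Bigl(\frac{d_z(\gamma(0),\gamma(t_j))}{t_j}\Bigr)^2
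\le\liminf_{j\to\infty}\frac1{t_j}\int_0^{t_j}|\gamma'|^2ds\le p\cdot\xi-a .
\]
This gives $g^*(p)\ge a$, a contradiction.
\end{proof}

As a first consequence we obtain the homogenization formula.

\begin{cor}\label{formula}
For all $z\in\Img$ and $w\in\R^m$ the limit $\psihom^z(w)$ exists and equals $N_z(w)^2$. Moreover, its minimum over $z\in\Img$ is attained.
\end{cor}

\begin{proof}
If $\Lambda^z\ne\emptyset$, choose $x_T,y_T\in\Lambda^z$ within distance $\sqrt m$ of $0$ and $Tw$, respectively. Curves of constant speed give $\psi_T^z(w)\le(d_z(x_T,y_T)/T)^2$, whence
\begin{equation}\label{easy}
\limsup_{T\to+\infty}\psi_T^z(w)\le N_z(w)^2 .
\end{equation}
If $\Lambda^z=\emptyset$, then \eqref{easy} needs checking only for $w=0$, where a constant curve is admissible.

Conversely, let $z_n\to z$ in $\Img$ and $T_n\to+\infty$. Proposition \ref{key}, applied with $Z=\{z\}$ and $\lambda_n=n$ to minimizers for those $\psi_{T_n}^{z_n}(w)$ that are finite, gives
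\begin{equation}\label{lsc}
\liminf_{n\to\infty}\psi_{T_n}^{z_n}(w)\ge N_z(w)^2 .
\end{equation}
With $z_n=z$ this proves the first claim. For a general sequence $z_n\to z$, use \eqref{easy} to choose $T_n\ge n$ with $\psi_{T_n}^{z_n}(w)\le N_{z_n}(w)^2+1/n$. Then \eqref{lsc} shows that $z\mapsto N_z(w)^2$ is lower semicontinuous on the compact set $\Img$.
\end{proof}

\section{Proof of the homogenization result}\label{sec:proof}

Let $g=\min_{z\in\Img}N_z^2$, so that $\psihom=g^{**}$ by Corollary \ref{formula}. Since some $\Lambda^z$ is not empty, $g$ and $\psihom$ lie between $|w|^2$ and $C|w|^2$ for some $C$. In particular the convex function $\psihom$ is continuous.

For $k\in\mathbb N$ we divide $[0,1]$ into intervals $I_1,\dots,I_k$ of length $1/k$. For $u\in H^1([0,1];\R^m)$ we denote by $u^k$ the piecewise-affine interpolation of $u$ at the points $j/k$. Its derivative on $I_j$ is the mean of $u'$ on $I_j$, and $(u^k)'\to u'$ in $L^2$ as $k\to\infty$.

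\subsection{Lower bound}

Let $\e_n\to0$ and $u_n\to u$ in $L^2$. We prove that $\liminf_nF_{\e_n}(u_n)\ge F(u)$. Passing to a subsequence, we may suppose that $F_{\e_n}(u_n)$ has a finite limit. Then $u_n$ is bounded in $H^1$, so that $u\in H^1$ and $u_n\to u$ uniformly.

Given $I=[t_1,t_2]\subset[0,1]$, we apply Proposition \ref{key} with
\[
Z=\Img,\qquad T_n=\frac{|I|}{\e_n},\qquad\lambda_n=\Bigl(\frac{\delta_{\e_n}}{\e_n}\Bigr)^2,\qquad v_n(s)=\frac{u_n(t_1+\e_ns)}{\e_n}.
\]
The average in \eqref{keyineq} is then exactly $F_{\e_n}(u_n;I)/|I|$, and therefore
\[
\liminf_{n\to\infty}F_{\e_n}(u_n;I)\ge|I|\,\psihom\Bigl(\frac{u(t_2)-u(t_1)}{|I|}\Bigr).
\]
Summing over $I_1,\dots,I_k$ we get $\liminf_nF_{\e_n}(u_n)\ge F(u^k)$. As $k\to\infty$ we have $F(u^k)\to F(u)$, because $\psihom$ is continuous and has quadratic growth. This proves the lower bound.

\subsection{Upper bound}

For $I=[t_1,t_2]$ and $x,y\in\R^m$ set
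\[
M_\e(I;x,y)=\inf\{F_\e(v;I):v(t_1)=x,\ v(t_2)=y\},\qquad w=\frac{y-x}{|I|}.
\]
We claim that
\begin{equation}\label{twopoint}
\limsup_{\e\to0}M_\e(I;x,y)\le|I|\,\psihom(w).
\end{equation}

Choose $z$ with $\Lambda^z\ne\emptyset$ and $N_z(w)^2=g(w)$, and points $x_\e,y_\e\in\e\Lambda^z$ within distance $\e\sqrt m$ of $x$ and $y$. By Lemma \ref{norm} they are joined in $\e\Lambda^z$ by curves of length $l_\e\to N_z(y-x)$. We go from $x$ to $x_\e$ along a segment in time $\delta$, follow this curve for a time $|I|-2\delta$, and go from $y_\e$ to $y$ along a segment in time $\delta$. Each part is run at constant speed. The second term of the energy vanishes on the middle part, so that
\[
M_\e(I;x,y)\le\frac{l_\e^2}{|I|-2\delta}+2\Bigl(1+\kappa^2\frac{\delta^2}{\e^2}\Bigr)\frac{m\e^2}{\delta}.
\]
The last term equals $2m(\e^2/\delta+\kappa^2\delta)$ and tends to $0$. This proves \eqref{twopoint} with $g$ in place of $\psihom$.

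Now let $w=\sum_i\theta_iw_i$ be a finite convex combination with $\theta_i>0$. Split $I$ into consecutive intervals of lengths $\theta_i|I|$, and use the estimate just proved on each of them, with increments $\theta_i|I|w_i$. Concatenating the curves we obtain
\[
\limsup_{\e\to0}M_\e(I;x,y)\le|I|\sum_i\theta_i\,g(w_i).
\]
Since $g$ is finite, the infimum of the last sum over all such combinations is $g^{**}(w)$. This proves \eqref{twopoint}.

Finally, let $u\in H^1([0,1];\R^m)$; for other $u$ there is nothing to prove. Applying \eqref{twopoint} on $I_1,\dots,I_k$, and then Jensen's inequality, we find curves $u_\e^k$ that agree with $u$ at the points $j/k$ and satisfy
\[
\limsup_{\e\to0}F_\e(u_\e^k)\le F(u^k)\le F(u).
\]
Choose $\e_k\downarrow0$ such that $F_\e(u_\e^k)\le F(u)+1/k$ for $\e\le\e_k$, and set $u_\e=u_\e^k$ for $\e_{k+1}<\e\le\e_k$. Then $\limsup_{\e\to0}F_\e(u_\e)\le F(u)$. Moreover, for $\e_{k+1}<\e\le\e_k$, Poincar\'e's inequality on each $I_j$ gives
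\[
\|u_\e-u\|_{L^2}\le\frac1k\|u_\e'-u'\|_{L^2}\le\frac1k\Bigl(\sqrt{F(u)+1}+\|u'\|_{L^2}\Bigr),
\]
so that $u_\e\to u$ in $L^2$. The proof of Theorem \ref{main} is complete.\qed

\section{An example}\label{sec:example}

We close with a constraint to which Theorem \ref{main} applies although geometric stability fails.

\begin{example}\rm
Let $\mathcal L\subset\R^3$ be the network of points with at least two integer coordinates, and let $\rho={\rm dist}(\cdot,\mathcal L)$. Identifying $\mathbb C^3$ with $\R^6$, define $\varphi:\R^3\to\R^7$ by
\[
\varphi=(\rho,\rho\,\Phi),\qquad\Phi(x)=\tfrac1{10}\bigl(e^{2\pi ix_1},e^{2\pi ix_2},e^{2\pi ix_3}\bigr).
\]
Then $L^0=\mathcal L$, and every other level set is a translate of $\Z^3$. Hence $\varphi$ has uniformly connected levels. On $\Z^3$ the distance $d_0$ is the $\ell^1$ distance, so Theorem \ref{main} gives
\[
\psihom(w)=(|w_1|+|w_2|+|w_3|)^2 .
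\]

For $0<r<1/2$ consider the line $v(t)=(t,r,r)$, and set $z=\varphi(v(0))$ and $c=9r/10$. Along this line $r\le\rho\le\sqrt2\,r$, with $\rho(v(0))=r$, so that
\[
|\varphi(v(t))-z|\le(\sqrt2-1)r+(\sqrt2+1)\frac{\sqrt3}{10}\,r<c<|z| .
\]
Thus $\psi_T^{z,c}(e_1)\le1$ for all $T$. On the other hand, every $z'\in\Img$ with $|z'-z|\le c$ is different from $0$, so all curves in $L^{z'}$ are constant. It follows that $\psi_T^{z'}(w')=+\infty$ whenever $T>3\sqrt3$ and $|w'-e_1|\le\sqrt3/T$. Therefore \eqref{stab} fails as soon as $r$ is so small that $\omega(c)<1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} J.-F. Babadjian and V. Millot. Homogenization of variational problems in manifold valued Sobolev spaces. {\em ESAIM Control Optim. Calc. Var.} {\bf 16} (2010), 833--855.

\bibitem{GCB} A. Braides. {\it $\Gamma$-convergence for Beginners}. Oxford University Press, Oxford, 2002.

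\bibitem{BCC} A. Braides, A. Cancedda and V. Chiad\`o Piat. Homogenization of metrics in oscillating manifolds. {\em ESAIM Control Optim. Calc. Var.} {\bf 23} (2017), 889--912; arXiv:1511.04250.

\bibitem{BDF} A. Braides and A. Defranceschi. {\it Homogenization of Multiple Integrals}. Oxford University Press, Oxford, 1998.

\bibitem{BKS} A. Braides, J. Kristensen and S. Scalabrino. Energies with values in networks and geometric quasiconvexity. Preprint, 2026, arXiv:2610.32444.

\bibitem{Bu} D. Burago. Periodic metrics. In {\em Seminar on Dynamical Systems}, Progr. Nonlinear Differential Equations Appl. {\bf 12}, Birkh\"auser, Basel, 1994, pp. 90--95.

\bibitem{BDPF} G. Buttazzo, L. De Pascale and I. Fragal\`a. Topological equivalence of some variational problems involving distances. {\em Discrete Contin. Dynam. Systems} {\bf 7} (2001), 247--258.

\bibitem{Mather} J. N. Mather. Action minimizing invariant measures for positive definite Lagrangian systems. {\em Math. Z.} {\bf 207} (1991), 169--207.

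\bibitem{Peres} Y. Peres. A combinatorial application of the maximal ergodic theorem. {\em Bull. London Math. Soc.} {\bf 20} (1988), 248--252.

\bibitem{Pliss} V. A. Pliss. On a conjecture of Smale. {\em Differ. Uravn.} {\bf 8} (1972), 268--282.

\bibitem{Ralston} D. Ralston. Heaviness -- an extension of a lemma of Y. Peres. arXiv:0906.4001, 2009.

\bibitem{Riesz} F. Riesz. Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood. {\em J. London Math. Soc.} {\bf 7} (1932), 10--13.

\bibitem{SSZ} H. Schwetlick, D. C. Sutton and J. Zimmer. On the $\Gamma$-limit for a non-uniformly bounded sequence of two phase metric functionals. arXiv:1406.2032, 2014.

\end{thebibliography}
\end{document}
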